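\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\inn}{\mathit{in}}
\newcommand{\fold}[1]{\llparenthesis #1 \rrparenthesis}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\cat}[1]{\mathcal{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Refining Inductive Types by a Single Fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Indexing an inductive type by the values of a fold yields another
inductive type, as when lists indexed by length become vectors. Atkey,
Johann, and Ghani proved this for every functor with an initial algebra,
in every full cartesian Lawvere category with very strong coproducts. We
prove their theorem in the same generality from one elementary bijection
and a three-step calculation. The proof constructs no categories of
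algebras and transports no initial algebra along an adjunction or
equivalence. It needs neither fullness nor reindexing, and it uses only
one instance of the very strong coproduct condition.
\end{abstract}

\section{Introduction}

Dependent types let a programmer record in the type of a data structure
a quantity that would otherwise be computed from it. The usual example is
the type of vectors:
\begin{verbatim}
data Vector (B : Set) : Nat -> Set where
  nil  : Vector B zero
  cons : {n : Nat} -> B -> Vector B n -> Vector B (succ n)
\end{verbatim}
This declaration is inductive, but what it describes is the family of
inverse images of the length function on lists. Atkey, Johann, and
Ghani~\cite{ajg} showed that the phenomenon is general. From a functor $F$
with an initial algebra and an algebra $\alpha : FA \to A$ they construct
a functor $F^\alpha$ on $A$-indexed types. Their main result
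\cite[Theorem~4.6]{ajg} says that the \emph{refinement}
\[
  \lambda a.\ \{x : \mu F \mid \fold{\alpha}x = a\}
\]
carries an initial $F^\alpha$-algebra. They prove this for families of
sets, and sketch its extension to full cartesian Lawvere categories with
very strong coproducts. We consider the following question:
\begin{quote}
\em Can the initiality of the refinement be read off directly from that
of $\mu F$, with no loss of generality?
\end{quote}

\subsection{The Existing Proofs}\label{sec:existing}

The proof in \cite{ajg} lifts $F$ to the category of all families, finds
the initial algebra of the lifting, organises the algebras of the lifting
into a bifibration, and moves the initial algebra into the fibre over
$\alpha$. It rests on seven auxiliary results: Theorems 2.1 and 3.3, and
Lemmas 3.2, 4.1, 4.3, 4.4, and 4.5.

The shortest alternative known to us replaces families by arrows into
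$A$, the setting used by Chuang and Lin~\cite{cl}. We regard this
\emph{slice argument} as folklore. To give the full theorem, it runs as
follows.
\begin{enumerate}
\item Construct an adjunction between arrows into $A$ and objects over $A$.
\item Use very strong coproducts and fullness to show that it is an
  equivalence.
\item Match $F^\alpha$ with the functor $G(X,f) = (FX,\alpha\circ Ff)$ on
  arrows, and show that initial algebras transfer along the equivalence.
\item Identify the category of $G$-algebras with the slice of the category
  of $F$-algebras over $\alpha$, and show that $\fold{\alpha}$ is initial
  there.
\end{enumerate}

\subsection{A Simpler Proof}

Initiality concerns only morphisms \emph{out of} the refinement, and such
a morphism is already a function on $\mu F$. Written in terms of that
function, the equation for an $F^\alpha$-algebra morphism is the equation
defining an ordinary fold. So there is no need to compare categories.

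Our proof keeps two ingredients of the slice argument: the bijection
underlying step~1, and the use of fold fusion in step~4. The equivalence,
the functor $G$, the transfer of initial algebras, and the identification
of categories of algebras all disappear, and the hypothesis of fullness
goes with them. The same few lines serve for sets and for general
fibrations.

\subsection{The Structure of this Paper}

Section~\ref{sec:alg} fixes notation for folds, and
Section~\ref{sec:framework} establishes the bijection.
Section~\ref{sec:main} proves the theorem. Section~\ref{sec:further},
which the proof does not need, applies the calculation in other settings
and determines how far its hypothesis can be weakened.
Section~\ref{sec:conc} discusses related work.

\section{Inductive Types and Folds}\label{sec:alg}

Let $F$ be an endofunctor on a category $\cat{B}$ with an initial algebra
$\inn : F(\mu F) \to \mu F$. Initiality means that each $\beta : FX \to X$
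has a \emph{fold} $\fold{\beta} : \mu F \to X$ such that, for all
$s : \mu F \to X$,
\begin{equation}\label{eq:fold}
  s\circ\inn = \beta\circ Fs \quad\Longleftrightarrow\quad s = \fold{\beta}.
\end{equation}
Taking $s = p\circ\fold{\beta}$ and applying \eqref{eq:fold} to an algebra
$\alpha$ gives the \emph{fusion law}: if $p\circ\beta = \alpha\circ Fp$,
then $p\circ\fold{\beta} = \fold{\alpha}$.

\section{A Framework for Transposition}\label{sec:framework}

We give the definitions first for families of sets, where
$\cat{B} = \Set$, and then for fibrations. A reader interested only in
sets can skip Section~\ref{sec:fib}.

\subsection{Families of Sets}\label{sec:fam}

An \emph{object over} a set $A$ is a family $P : A \to \Set$. A
\emph{vertical morphism} $g : P \to Q$ consists of functions
$g_a : Pa \to Qa$. The \emph{comprehension} of $P$ is
$\{P\} = \{(a,p) \mid a \in A,\ p \in Pa\}$, with first projection
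$\pi_P : \{P\} \to A$. It is functorial, with
$\{g\}(a,p) = (a, g_a p)$.

A function $f : X \to A$ has a family of inverse images
$[f] = \lambda a.\ \{x \mid fx = a\}$. The function
$\eta_f : X \to \{[f]\}$ given by $\eta_f\,x = (fx,x)$ is a bijection. We
define the \emph{transpose} of a vertical morphism $g : [f] \to P$ by
\[
  g^\sharp = \{g\}\circ\eta_f \;:\; X \to \{P\}.
\]
Thus $\mathit{id}^\sharp = \eta_f$ and
$(g'\circ g)^\sharp = \{g'\}\circ g^\sharp$.

\begin{lem}\label{lem:transpose}
Transposition is a bijection from the vertical morphisms $[f] \to P$ to
the morphisms $s : X \to \{P\}$ with $\pi_P\circ s = f$.
\end{lem}
\begin{proof}
We have $g^\sharp x = (fx, g_{fx}\,x)$. To give either $g$ or $s$ is to
give an element of $P(fx)$ for each $x \in X$.
\end{proof}

\subsection{General Fibrations}\label{sec:fib}

For a functor $U : \cat{E} \to \cat{B}$, an object or morphism of
$\cat{E}$ is \emph{over} its image under $U$, and a morphism is
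\emph{vertical} if it is over an identity. We assume the following.
\begin{itemize}
\item There is a functor $\top : \cat{B} \to \cat{E}$ with
  $U\top = \mathit{Id}$ and with a right adjoint $\{-\}$. We write $\nu$
  for the unit and $\varepsilon$ for the counit, and put
  $\pi_P = U\varepsilon_P$.
\item $U$ is an opfibration. Thus for $f : X \to A$ and $R$ over $X$ there
  is an \emph{opcartesian} morphism $\psi : R \to \Sigma_f R$ over $f$.
  Every morphism out of $R$ over $f$ is $g\circ\psi$ for a unique vertical
  $g$, and opcartesian morphisms compose.
\end{itemize}
This is part of the definition of a full cartesian Lawvere
category~\cite{ajg,jacobs}. Put $[f] = \Sigma_f\top X$, with opcartesian
morphism $\psi_f : \top X \to [f]$, and put
$\eta_f = \{\psi_f\}\circ\nu_X$. Define $g^\sharp$ as before.

\begin{proof}[Proof of Lemma~\ref{lem:transpose} in this setting]
The map $g \mapsto g\circ\psi_f$ is a bijection onto the morphisms
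$t : \top X \to P$ over $f$. Under $\top\dashv\{-\}$, the morphism
$t = g\circ\psi_f$ corresponds to $s = \{t\}\circ\nu_X = g^\sharp$. For
any corresponding $t$ and $s$ we have $t = \varepsilon_P\circ\top s$, so
$t$ is over $f$ exactly when $\pi_P\circ s = f$.
\end{proof}

Coproducts are \emph{very strong} if $\{\psi\}$ is invertible for every
opcartesian $\psi$. In a Lawvere category with very strong coproducts,
every $\eta_f$ is therefore invertible. Indeed, there $\top$ is right
adjoint to $U$ with identity counit, so $\top$ is full and faithful, and
the unit $\nu$ of a full and faithful left adjoint is
invertible~\cite[IV.3]{maclane}.

\section{From Folds to Refinements}\label{sec:main}

Fix an algebra $\alpha : FA \to A$. The functor $F^\alpha$ of \cite{ajg}
acts on objects $P$ over $A$ and on vertical morphisms $g : P \to Q$ by
\begin{equation}\label{eq:Falpha}
  F^\alpha P = [\alpha\circ F\pi_P],
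  \qquad
  (F^\alpha g)^\sharp = \eta_{\alpha\circ F\pi_Q}\circ F\{g\}.
\end{equation}
For sets, this says that
$F^\alpha P\,a = \{y : F\{P\} \mid \alpha(F\pi_P\,y) = a\}$ and that
$F^\alpha g$ sends $y$ to $F\{g\}\,y$. In a fibration, the definition in
\cite{ajg} reads $F^\alpha P = \Sigma_\alpha\Sigma_{F\pi_P}\top(F\{P\})$.
We take the composite of the two opcartesian morphisms as
$\psi_{\alpha\circ F\pi_P}$. Then $F^\alpha g$ is the vertical morphism
satisfying
$F^\alpha g\circ\psi_{\alpha\circ F\pi_P}
 = \psi_{\alpha\circ F\pi_Q}\circ\top F\{g\}$,
which becomes \eqref{eq:Falpha} under $\top\dashv\{-\}$.

An $F^\alpha$-algebra $k : F^\alpha Q \to Q$ transposes to an $F$-algebra
$k^\sharp : F\{Q\} \to \{Q\}$. Composing \eqref{eq:Falpha} with $\{k\}$
gives
\begin{equation}\label{eq:comp}
  (k\circ F^\alpha g)^\sharp = k^\sharp\circ F\{g\}.
\end{equation}

\begin{example}
Let $FX = 1 + B\times X$, and let $\alpha$ compute lengths. An
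$F^\alpha$-algebra $k$ on $P$ consists of an element $z \in P0$ and
functions $c_n : B\times Pn \to P(n+1)$, that is, of replacements for the
constructors of \texttt{Vector B}. Its transpose is the list algebra
\[
  k^\sharp\,\mathsf{Nil} = (0,z), \qquad
  k^\sharp(\mathsf{Cons}(b,(n,p))) = (n+1,\, c_n(b,p)).
\]
Folding $k^\sharp$ over a list returns its length $n$ together with an
element of $Pn$. That element is the value of the vector fold.
\end{example}

\subsection{Correctness of Refinement}

From now on we write
\[
  h = \fold{\alpha}, \qquad
  M = [h] = \Sigma_{\fold{\alpha}}\top(\mu F), \qquad
  \eta = \eta_h : \mu F \to \{M\}.
\]
For sets, $M$ is the family
$\lambda a.\ \{x : \mu F \mid \fold{\alpha}x = a\}$. We have seen that
$\eta$ is invertible for families of sets, and in every full cartesian
Lawvere category with very strong coproducts. The following therefore
contains Theorem~4.6 of \cite{ajg} and its fibrational generalisation.

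\begin{thm}\label{thm:main}
If $\eta$ is invertible, then $F^\alpha$ has an initial algebra with
carrier $M$.
\end{thm}
\begin{proof}
Since $\pi_M\circ\eta = h$ and $h\circ\inn = \alpha\circ Fh$, we have
$\pi_M\circ\eta\circ\inn\circ F\eta^{-1} = \alpha\circ F\pi_M$. So
Lemma~\ref{lem:transpose} gives an algebra $m : F^\alpha M \to M$ with
$m^\sharp = \eta\circ\inn\circ F\eta^{-1}$.

For any algebra $k : F^\alpha P \to P$ and any vertical $g : M \to P$,
\[
\begin{array}{cll}
   & g\circ m = k\circ F^\alpha g \\
 \Longleftrightarrow
   & \{g\}\circ\eta\circ\inn\circ F\eta^{-1} = k^\sharp\circ F\{g\}
   & \text{by Lemma~\ref{lem:transpose} and \eqref{eq:comp}}\\
 \Longleftrightarrow
   & g^\sharp\circ\inn = k^\sharp\circ F(g^\sharp)
   & \text{composing with } F\eta\\
 \Longleftrightarrow
   & g^\sharp = \fold{k^\sharp}
   & \text{by \eqref{eq:fold}.}
\end{array}
\]
Now $\pi_P\circ k^\sharp = \alpha\circ F\pi_P$ by
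Lemma~\ref{lem:transpose}, so $\pi_P\circ\fold{k^\sharp} = h$ by fusion.
By the same lemma, exactly one $g$ has transpose $\fold{k^\sharp}$.
\end{proof}

\section{Refinement in Other Settings}\label{sec:further}

\subsection{Indexed Types and Zygomorphisms}

The proof uses only the functoriality of $\{-\}$,
Lemma~\ref{lem:transpose}, the formulas \eqref{eq:Falpha}, and the
invertibility of $\eta$. For an endofunctor on $I$-indexed sets, these are
obtained by reading Section~\ref{sec:fam} at each $i \in I$. So types that
are already indexed need no separate argument.

Refinement by a zygomorphism over $\Set$ \cite[Theorem~7.2]{ajg} is also
an instance. Take as objects over $D\times A$ the pairs $(X,r)$ of a
family $X : A \to \Set$ and a function $r : \{X\} \to D$, and as vertical
morphisms the maps of families that preserve $r$. Let $\{(X,r)\} = \{X\}$,
with projection $\langle r,\pi_X\rangle$. For
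$f = \langle f_1,f_2\rangle : Z \to D\times A$, put
\[
  [f] = ([f_2],\ f_1\circ\eta_{f_2}^{-1}), \qquad \eta_f = \eta_{f_2}.
\]
A map of families $g : [f_2] \to X$ is a morphism $[f] \to (X,r)$ exactly
when $r\circ g^\sharp = f_1$, so Lemma~\ref{lem:transpose} holds. Given
$\delta : FD \to D$ and $\gamma : F(D\times A) \to A$, take
$\alpha = \langle\delta\circ F\pi_1,\gamma\rangle$. Identifying $\{X\}$
with the graph of $r$, the functor \eqref{eq:Falpha} is the functor
$F^{\gamma,\delta}$ of \cite{ajg}. Its initial algebra thus has carrier
$[\fold{\alpha}]$, which is the family
$\lambda a.\ \{x \mid \pi_2(\fold{\alpha}x) = a\}$ equipped with the
function $(a,x) \mapsto \fold{\delta}x$.

\subsection{Without Very Strong Coproducts}

We return to Section~\ref{sec:fib} and drop the assumption on $\eta$.
Since $\alpha\circ F\pi_M\circ F\eta = \alpha\circ Fh$, there is a
vertical morphism $j : [\alpha\circ Fh] \to F^\alpha M$ with
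$j^\sharp = \eta_{\alpha\circ F\pi_M}\circ F\eta$.

\begin{prop}\label{prop:exact}
There is an initial algebra $m : F^\alpha M \to M$ satisfying
$m^\sharp\circ F\eta = \eta\circ\inn$ if and only if $j$ is invertible.
\end{prop}
\begin{proof}
We use Lambek's Lemma, that initial algebras are invertible. Define
$i : [\alpha\circ Fh] \to M$ by $i^\sharp = \eta\circ\inn$. It has an
inverse, with transpose $\eta_{\alpha\circ Fh}\circ\inn^{-1}$. For every
vertical $t$ out of $F^\alpha M$ we have
$(t\circ j)^\sharp = t^\sharp\circ F\eta$, so the equation in the
statement says that $m\circ j = i$. If $m$ is initial, then $m$ is
invertible, and hence so is $j$.

Conversely, put $m = i\circ j^{-1}$. Then $g\circ m = k\circ F^\alpha g$
is equivalent to $g\circ i = k\circ F^\alpha g\circ j$, which transposes
to $g^\sharp\circ\inn = k^\sharp\circ F(g^\sharp)$. The proof ends as for
Theorem~\ref{thm:main}.
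\end{proof}

\begin{example}
Let $\cat{B}$ be the category of posets, and let the objects over $A$ be
its subsets. Comprehension gives a subset the induced order, and $[f]$ is
the image of $f$. Here objects over $A$ are not equivalent to arrows into
$A$, so the slice argument does not apply. Nevertheless $\eta$ is
surjective, so if $F$ preserves surjections then $j$ is an equality of
subsets, and $M$ carries the initial $F^\alpha$-algebra.

Some hypothesis is necessary. Let $FX = 2 + \{(x,y) \mid x \le y\}$, with
$2$ discrete and pairs ordered componentwise. On discrete posets $F$ acts
as $2 + X$, and $\mu F$ is the discrete poset $2\times\mathbb{N}$. Let
$A = \{0<1<2\}$, and let $\alpha$ send the two constants to $0$ and $2$,
and $(x,y)$ to $\lfloor (x+y)/2\rfloor$. Then $M = \{0,2\}$, but
$1 = \alpha(0,2)$ belongs to $F^\alpha M$. So $M$ carries no
$F^\alpha$-algebra.
\end{example}

\section{Conclusions and Related Work}\label{sec:conc}

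A fold over a refinement is the transpose of one fold over the underlying
type, and this fact alone proves the refinement theorem. We have not
reproved the theorem on partial refinement \cite[Theorem~6.2]{ajg}. Its
proof uses the basic theorem only through its statement, and so can be
based on Theorem~\ref{thm:main}.

\subsection{Related Work}

The theorem and the functor $F^\alpha$ are due to Atkey, Johann, and
Ghani~\cite{ajg}, who use the lifting of Ghani, Johann, and
Fumex~\cite{gjf}. The closest precursor of our proof is the treatment of
dependent data types as arrows by Chuang and Lin~\cite{cl}. In the
codomain fibration transposition is trivial, and our calculation reduces
to step~4 of Section~\ref{sec:existing}. We claim no novelty for that
case. What we add is that one calculation of the same size proves the
general theorem, with no reduction to arrows.

Lemma~\ref{lem:transpose} is the known adjunction between image and
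comprehension, which goes back to Lawvere~\cite{lawvere}; see also
Jacobs~\cite{jacobs}, Ghani \emph{et al.}~\cite{gjf}, and Melli\`es and
Rolland~\cite{mr}. Folding into a comprehension and then checking the
index by uniqueness is the standard way to derive induction from
iteration~\cite{hj,gjf}, and corresponds to the case $\alpha = \inn$.

Steps 2 and 3 of the slice argument could instead be carried out with a
general transfer result, such as the rolling rule~\cite{bbgw} or the
lifting of adjunctions to algebras~\cite{hj}, at the cost of proving that
result and checking its hypotheses. Proposition~\ref{prop:exact} is close
in spirit to the transport of recursive coalgebras along adjunctions by
Capretta, Uustalu, and Vene~\cite{cuv}.

In type theory, refinements appear as McBride's algebraic
ornaments~\cite{mcbride}. These were developed further by Ko and
Gibbons~\cite{kg}, and were given a semantics in polynomial functors by
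Dagand and McBride~\cite{dm}. That work concerns data types described by
codes or polynomials, whereas Theorem~\ref{thm:main}, like the theorem of
\cite{ajg}, allows any functor with an initial algebra.

\end{document}
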